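\documentclass{article}

\usepackage[numbers]{natbib}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{url}

\newtheorem{mythe}{Theorem}[section]
\newtheorem{mydef}[mythe]{Definition}
\newtheorem{mynot}[mythe]{Notation}
\newtheorem{mypro}[mythe]{Proposition}

\newcommand{\ZC}{\mathrm{ZC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\res}{{\restriction}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}

\title{Global choice for pairs is not conservative over Zermelo set theory with bounded Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for every $n$, ZC with a global choice function for pairs proves a sentence of the language $\{\in\}$ which does not follow from ZC and all the $\Sigma_n$ theorems of ZFC. In particular, Global Choice is not conservative over ZC $+$ Foundation $+$ ``every set is in some $V_\alpha$'' $+$ $\Sigma_n$-Collection. The countermodels are rank initial segments of models of ZF, built from a nonvanishing derived limit over $\omega_2$.
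\end{abstract}

\section{Introduction}

Adding Global Choice (GC) to ZFC yields no new theorems in the language $\{\in\}$ (\cite{felgner}, \cite{gaifman}). Answering a question of Enayat and McLarty, Glazer \cite{glazer} showed that it does yield new theorems over ZC, Zermelo set theory with Choice, and also over ZC $+$ Foundation. Both of his countermodels code a class by ill-founded sets. The first has Quine atoms, and in the second the coding sets have no transitive closure. This leaves open whether conservativity returns once the sets form a cumulative hierarchy, or once some Replacement is assumed. We show that no bounded amount of ZFC restores it, even if global choices are made only from pairs.

As in \cite{glazer}, ZC has the axioms of Extensionality, Pairing, Union, Power Set, Infinity and Choice, and the full Comprehension schema. The theory $\ZC+\GC_2$ adds a function symbol $j$, the axiom that $j(x)\in x$ whenever $x$ has exactly two elements, and Comprehension for formulas containing $j$. It is a subtheory of $\ZC+\GC$. Complexity is measured in the L\'evy hierarchy.

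\begin{mythe}\label{main}
Suppose ZFC is consistent. For every $n$ there is a sentence $\varphi_n$ of the language $\{\in\}$ which is provable in $\ZC+\GC_2$, and is not provable from ZC together with all $\Sigma_n$ theorems of ZFC.
\end{mythe}

So the set theoretic consequences of $\ZC+\GC$ have no axiomatization of bounded complexity over ZC. The bound $n$ cannot be dropped, and the sentence must depend on $n$, because each $\varphi_n$ is a theorem of ZFC.

The countermodels can be taken of the form $V_\lambda$. They can also satisfy any consistent $\Sigma_2$ hypothesis, such as the existence of a measurable or a huge cardinal:

\begin{mythe}\label{models}
Let $\tau$ be a $\Sigma_2$ sentence consistent with ZFC. For every $n$ there are a model $N$ of ZF and a limit ordinal $\lambda$ of $N$ such that $V_\lambda^N$ satisfies ZC, all $\Sigma_n$ theorems of $\ZFC+\tau$, and $\neg\varphi_n$.
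\end{mythe}

For the usual fragments of ZFC no consistency hypothesis is needed. Let Ranks be the axiom that every set belongs to some $V_\alpha$.

\begin{mythe}[ZFC]\label{coll}
For every $k$, some $\{\in\}$-theorem of $\ZC+\GC_2$ fails in a transitive model of $\ZC+\mathrm{Foundation}+\mathrm{Ranks}+\Sigma_k\text{-}\mathrm{Collection}$.
\end{mythe}

We take from \cite{glazer} the strategy of making definable a class structure which a global choice function would turn into a forbidden set. Here the forbidden set is a trivialization of a cocycle supplied by a theorem of B.~Mitchell \cite{rings}. The link between cohomology and failures of choice goes back to Blass \cite{blass}. Pairs of constructibility degrees appear as indiscernible pairs in \cite{groszek} and \cite{kanovei}. Our coding adapts the approximation arguments of W.~Mitchell \cite{wmitchell} and Hamkins \cite{hamkins}; see also \cite{reitz}. Partially generic filters are used to preserve theories of bounded complexity in \cite{loose}.

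In \S2 we give the form of $\varphi_n$ and sketch the countermodel. The coding is developed in \S3, and the treatment of $\Sigma_n$ theorems in \S4. We construct the model in \S5 and refute $\varphi_n$ in it in \S6. For standard facts on set and class forcing we refer to \cite{jech} and \cite{friedman}.

\section{Sketch of the counterexample}

The following is due to B.~Mitchell (\cite{rings}, \cite{directed}; see also \cite{bergfalk}):

\begin{mypro}[ZFC]\label{mitchell}
For every nonzero ring $R$ and $k<\omega$, there is an inverse system $\mathbf{A}$ of $R$-modules indexed by $\omega_k$ with $\lim^{k+1}\mathbf{A}\neq 0$.
\end{mypro}

We regard $2^S$ as a vector space over $\mathbb{F}_2$.

\begin{mypro}[ZFC]\label{cocycle}
There are disjoint nonempty sets $S_\alpha$ and subspaces $\Gamma_\alpha\subseteq 2^{I_\alpha}$ for $\alpha<\omega_2$, where $I_\alpha=\bigcup_{\gamma\le\alpha}S_\gamma$, with the following properties.
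\begin{enumerate}
\item For $\alpha\le\beta$, restriction maps $\Gamma_\beta$ onto $\Gamma_\alpha$. Put $E_\alpha=2^{I_\alpha}/\Gamma_\alpha$, and write $x\mapsto x|\alpha$ for the induced surjection $E_\beta\to E_\alpha$.
\item There are $h_{\alpha\beta}\in E_\alpha$ for $\alpha\le\beta$ such that
$$h_{\alpha\gamma}=h_{\alpha\beta}+h_{\beta\gamma}|\alpha\qquad(\alpha\le\beta\le\gamma),$$
but no sequence of $x_\alpha\in E_\alpha$ satisfies $x_\alpha+x_\beta|\alpha=h_{\alpha\beta}$ for all $\alpha\le\beta$.
\end{enumerate}
\end{mypro}

\begin{proof}
For any $\mathbb{F}_2$-vector spaces $U_\gamma$, the system $\langle\prod_{\gamma\le\alpha}U_\gamma:\alpha<\omega_2\rangle$ with the projection maps is injective, so its higher derived limits vanish. Take a system $\mathbf{A}=\langle A_\alpha\rangle$ of $\mathbb{F}_2$-vector spaces with $\lim^3\mathbf{A}\ne0$. Its bonding maps embed it in $\langle\prod_{\gamma\le\alpha}A_\gamma\rangle$. The quotient $\mathbf{B}=\langle B_\alpha\rangle$ has surjective bonding maps, and $\lim^2\mathbf{B}\cong\lim^3\mathbf{A}$.

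Embed each $B_\gamma$ linearly in some $2^{S_\gamma}$. As before, $\mathbf{B}$ embeds in $\langle\prod_{\gamma\le\alpha}2^{S_\gamma}\rangle=\langle 2^{I_\alpha}\rangle$. Let $\Gamma_\alpha$ be the image of $B_\alpha$. Then (1) holds, and $\lim^1\langle E_\alpha\rangle\cong\lim^2\mathbf{B}\neq0$. Let $h$ be a $1$-cocycle which is not a coboundary.
\end{proof}

Note that $h_{\alpha\alpha}=0$. We put $I=\bigcup_\alpha I_\alpha$. For functions $s$ and $s'$, let $\Delta(s,s')$ be the set of points of their common domain at which they differ.

\begin{mydef}
Let $\chi(\alpha,s,z)$ be an $\{\in\}$-formula, and write $X_\alpha$ for the class $\{s:\chi(\alpha,s,z)\}$. The sentence $\varphi_\chi$ asserts the following for every $z$ and every family of sets $\langle I_\alpha:\alpha\in\Lambda\rangle$. Suppose that each $X_\alpha$ $(\alpha\in\Lambda)$ is a nonempty class of functions with domain $I_\alpha$, and that for each $i$ the class
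$$A_i=\{s(i):\alpha\in\Lambda,\ i\in I_\alpha,\ s\in X_\alpha\}$$
has at most two members. Then there is a family of functions $k_\alpha:I_\alpha\to2$ such that for all $\alpha,\beta\in\Lambda$ there are $s\in X_\alpha$ and $s'\in X_\beta$ with $\Delta(s,s')=\Delta(k_\alpha,k_\beta)$.
\end{mydef}

\begin{mypro}\label{provable}
For every $\chi$, $\ZC+\GC_2\vdash\varphi_\chi$.
\end{mypro}

\begin{proof}
Each $A_i$ is a set by Pairing. For $s\in X_\alpha$, define $s^*:I_\alpha\to 2$ by setting $s^*(i)=1$ iff $|A_i|=2$ and $s(i)=j(A_i)$. Then $\Delta(s^*,s'^*)=\Delta(s,s')$. By Comprehension, $\{(\alpha,s^*):\alpha\in\Lambda,\ s\in X_\alpha\}$ is a subset of $\Lambda\times\mathcal{P}(\bigcup_\alpha I_\alpha\times2)$. Use Choice to pick $k_\alpha$ from its $\alpha$th section.
\end{proof}

Our model $M$ will have a definable family of pairs $A_i$ $(i\in I)$, whose ranks are cofinal in the ordinals of $M$. For each $\alpha<\omega_2$ it will have a definable set $X_\alpha$ of choice functions on $\langle A_i:i\in I_\alpha\rangle$, forming one orbit of $\Gamma_\alpha$. The disagreement between $X_\alpha$ and $X_\beta$ will be $h_{\alpha\beta}$. Functions $k_\alpha$ as in $\varphi_\chi$ would then trivialize $h$. They would form a small set, and $M$ will have the same small sets as the model in which $h$ was chosen.

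Two further requirements pull in opposite directions. To satisfy Comprehension, $M$ must be homogeneous, so that no trivialization of $h$ is definable. To satisfy the $\Sigma_n$ theorems of ZFC, it must be sufficiently generic for a class forcing which preserves ZFC. We reconcile them by using a class forcing in which a stronger condition may never destroy a symmetry of a weaker one.

\section{Coding by degrees}

Fix $n$ and $\tau$ as in Theorem~\ref{models}. Increasing $n$ if necessary, we assume that Choice and ``for each ordinal $\gamma$, the sets of rank less than $\gamma$ form a set'' are $\Sigma_n$.

In ZFC, $\tau$ is equivalent to a statement of the form $\exists\gamma\,(V_\gamma\models\tau')$. So there is a countable model $W$ of $\ZFC+\tau$ with $W=L[a]$ for some set of ordinals $a\in W$. As usual, we speak of $W$ and its generic extensions as though they were transitive.

We work in $W$. Fix objects as in Proposition~\ref{cocycle}, with $I$ a set of ordinals. Fix a cardinal $\theta$ such that $a,I\subseteq\theta$, $2^{|I|}\le\theta$, and $|V_\gamma|\le\theta$ for some $\gamma$ witnessing $\tau$. GCH holds from $\theta$ on. For each ordinal $\xi$, put
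$$\nu_\xi=\big(\sup(\{\theta\}\cup\{\mu_\eta:\eta<\xi\})\big)^+,\qquad \mu_\xi=\nu_\xi^+.$$

\begin{mydef}
A \emph{label at $\xi$} is a nonempty family of at most $\theta$ nonempty subsets of $(\xi+1)\times2$. The \emph{trivial} label is $\{\{\xi\}\times2\}$. A \emph{design} is a sequence $D$, of some ordinal length $\lh(D)$, such that each $D(\xi)$ is a label at $\xi$.

A \emph{flip} is a function $u$ from an ordinal to $\mathbb{F}_2$, extended by zeros where needed. It acts on labels and designs through $(\eta,e)\mapsto(\eta,e+u(\eta))$. We call $uD$ a \emph{flip of $D$}.

We write $D'\le D$ if $D'$ end-extends $D$ and every flip of length $\lh(D)$ fixing $D$ extends to a flip fixing $D'$.
\end{mydef}

\begin{mypro}\label{designs}\phantom{x}
\begin{enumerate}
\item The relation $\le$ is a partial order preserved by flips. Padding $D$ with trivial labels gives a design below $D$.
\item If a descending chain of designs takes unions at limit stages, then its union is below each of its members.
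\item Suppose $D'\le D$ and $D''$ is a flip of $D'$. Then every flip of length $\lh(D)$ taking $D$ to $D''\res\lh(D)$ extends to a flip taking $D'$ to $D''$.
\end{enumerate}
\end{mypro}

\begin{proof}
For (1), note that flips commute, so $D$ and $uD$ have the same stabilizer, and that every flip fixes the trivial labels. For (2), extend a given flip one step at a time, taking unions at limits. For (3), let $u$ be the given flip and $D''=vD'$. Then $u+v\res\lh(D)$ fixes $D$, so it extends to some $w$ fixing $D'$. Take $v+w$.
\end{proof}

A design tells us which joins of generic sets to make recognizable.

\begin{mynot}
For a set $J$ of pairs $(\eta,e)$, let $R_J$ be the polynomial ring over $\mathbb{F}_2$ in variables $Y_{\eta,e,\zeta}$, where $(\eta,e)\in J$ and $\zeta<\nu_\eta$. Given a design $D$ and $\xi<\lh(D)$, let $T_\xi$ be the set of sequences of length less than $\mu_\xi$ from $\prod_{J\in D(\xi)}R_J$, ordered by end-extension. Let $\Add(\nu)$ be the poset of partial functions from $\nu$ to $2$ of size less than $\nu$. Using full support, put
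$$P_D=\prod_{\xi<\lh(D)}\big(\Add(\nu_\xi)\times\Add(\nu_\xi)\times T_\xi\big).$$
We regard $P_{D\res\xi}$ as a subset of $P_D$.

A generic $K\subseteq P_D$ gives functions $c_{\xi,0},c_{\xi,1}:\nu_\xi\to2$ and $H_\xi:\mu_\xi\to\prod_{J\in D(\xi)}R_J$. Let $c$ be the assignment $Y_{\eta,e,\zeta}\mapsto c_{\eta,e}(\zeta)$, and let $c_J$ be its restriction to the variables of $R_J$. Evaluating polynomials at $c$, define
\begin{align*}
g_\xi(\zeta,J)&=H_\xi(\zeta)_J(c)\qquad(\zeta<\mu_\xi,\ J\in D(\xi)),\\
K_\xi&=K\cap P_{D\res\xi},\\
M_\xi&=W[\langle c_{\eta,0},c_{\eta,1},g_\eta:\eta<\xi\rangle].
\end{align*}
We call $M_{\lh(D)}$ the \emph{derived model} of $K$.
\end{mynot}

Each $M_\xi$ is a model of ZFC contained in $W[K_\xi]$. By GCH, $|P_{D\res\xi}|\le\nu_\xi$ and $|P_{D\res(\xi+1)}|\le\mu_\xi$. The product of the factors above $\xi$ is ${\le}\mu_\xi$-closed, and $P_D$ is ${\le}\theta$-closed.

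We will repeatedly use the following consequence of genericity. If $U\subseteq U'$ are models, $G$ is generic over $U'$ for a poset in $U$, and $f\in U[G]\cap U'$ is a subset of $U$, then $f\in U$.

\begin{mypro}\label{closure}
Every $\theta$-sequence of elements of $W$ in $W[K]$ belongs to $W$. For $\xi<\eta\le\lh(D)$, every subset of $\mu_\xi$ in $M_\eta$ belongs to $M_{\xi+1}$.
\end{mypro}

\begin{proof}
The first claim follows from closure. By Easton's lemma, a subset $f$ of $\mu_\xi$ in $M_\eta$ lies in $W[K_{\xi+1}]$. It also lies in $M_{\xi+1}[K']$, where $K'$ is the part of $K$ above $\xi$. Since $K'$ is generic over $W[K_{\xi+1}]$, we get $f\in M_{\xi+1}$.
\end{proof}

We identify subsets of $L_{\nu_\xi}[a]$ with subsets of $\nu_\xi$ in the canonical way.

\begin{mydef}
A set $y\subseteq\nu_\xi$ in $M_{\xi+1}$ is \emph{marked at $\xi$} if there is $f:\mu_\xi\to2$ in $M_{\xi+1}$ such that $f\notin W[y]$, but $f\res\zeta\in W[y]$ for all $\zeta<\mu_\xi$.
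\end{mydef}

\begin{mypro}\label{mark}
Let $y\subseteq\nu_\xi$ be in $M_{\xi+1}$, and let $\J=D(\xi)$.
\begin{enumerate}
\item If $c_J\in W[y]$ for some $J\in\J$, then $y$ is marked at $\xi$.
\item The converse holds if $\J$ is finite, and also if $W[y]=W[c_B]$ for some $B\subseteq(\xi+1)\times2$ in $W$.
\end{enumerate}
\end{mypro}

\begin{proof}
We drop the subscript $\xi$ from $\nu,\mu,T,H,g$. Let $C=P_{D\res\xi}\times\Add(\nu)\times\Add(\nu)$, with generic $G$. Then $|C|\le\nu$ and $W[K_{\xi+1}]=W[G][H]$. By Easton's lemma, $y\in W[G]$ and $\mu$ is regular in $W[G][H]$.

(1) Let $f=g(\cdot,J)$. Its proper initial segments are in $W[c_J]$, since those of $H$ are in $W$. As $R_J$ contains the constants $0$ and $1$, genericity of $H$ gives $f\notin W[G]$.

(2) Suppose no $c_J$ with $J\in\J$ is in $W[y]$. Let $f:\mu\to2$ be in $M_{\xi+1}$, with all its proper initial segments in $W[y]$. We show that $f\in W[y]$.

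For $t\in T$, let $t[G]$ be the result of evaluating the polynomials of $t$ at $c$, and let $T[G]=\{t[G]:t\in T\}$, ordered by end-extension. Every extension of $t[G]$ in $T[G]$ has the form $t'[G]$ with $t'\le t$. Hence $g=H[G]$ is $T[G]$-generic over $W[G]$. As $f\in W[G][g]$, we have $f=\sigma^g$, where $\sigma=\dot\sigma^G$ and $\dot\sigma\in W$ is forced by $C$ to be a $T[\dot G]$-name for a function from $\mu$ to $2$.

By the intermediate model theorem, $G$ is generic over $W[y]$ for a quotient $C'\subseteq C$, and $C'$-generics over $W[y]$ are $C$-generic over $W$. If $W[y]=W[c_B]$, we take $C'$ to consist of the conditions which agree with $c_B$. By the product lemma, $G$ is $C'$-generic over $W[y][H]$. Consider the $C'$-name $(\dot\sigma^{\dot G})^{H[\dot G]}$ for $f$ in that model. For each $\zeta<\mu$, some condition in $G$ forces its restriction to $\zeta$ to be the element $f\res\zeta$ of $W[y]$. As $|C'|<\mu$, one $p\in G$ does so for unboundedly many $\zeta$. Therefore $f\in W[y][H]$, and $p$ forces the name to equal $\check f$.

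We next find a $C'$-generic $G'\ni p$ over $W[G][H]$, with associated assignment $c'$, and a sequence $\langle Y_J:J\in\J\rangle\in W$ such that $Y_J$ is a variable of $R_J$ and $c(Y_J)\ne c'(Y_J)$.
\begin{itemize}
\item If $\J$ is finite, any $G'\ni p$ will do. Indeed $c_J\in W[y][G]\setminus W[y]$, so $c_J\notin W[y][G']$, and hence $c_J\ne c'_J$.
\item If $W[y]=W[c_B]$, then no $J\in\J$ is contained in $B$. In $W$, choose for each $J$ a variable $Y_J=Y_{\eta,e,\zeta}$ with $(\eta,e)\in J\setminus B$ whose value $p$ does not decide. Since $|\J|\le\theta$, we can extend $p$ to a condition of $C'$ which disagrees with $c$ at every $Y_J$. Let $G'$ contain it.
\end{itemize}
Put $b_J=Y_J+c(Y_J)+1$, so that $b_J(c)=1$ and $b_J(c')=0$. The sequence $b=\langle b_J:J\in\J\rangle$ is in $W$ by Proposition~\ref{closure}.

Let $\sigma'=\dot\sigma^{G'}$. By the choice of $p$, we have $\sigma^{H[G]}=\sigma'^{H[G']}$. Since $H$ is $T$-generic over $W[G][G']$, some initial segment $t$ of $H$ forces this equation over that model. We claim that $t[G]$ decides $\sigma(\zeta)$ for every $\zeta$. If not, choose $t_0\le t$ such that $t_0[G']$ decides $\sigma'(\zeta)$, and then $t_1\le t$ such that $t_1[G]$ forces the opposite value for $\sigma(\zeta)$. We may assume that $t_0$ and $t_1$ have the same length. Working coordinatewise, put
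$$t^*=b\,t_1+(1+b)\,t_0.$$
Then $t^*\in T$ and $t^*\le t$, while $t^*[G]=t_1[G]$ and $t^*[G']=t_0[G']$. This contradicts the choice of $t$.

It follows that $f\in W[G]$. So $f$ lies in both $W[y][G]$ and $W[y][H]$, and therefore in $W[y]$.
\end{proof}

\section{Forcing the $\Sigma_n$ theorems}

Let $\mathbb{P}$ be the class of pairs $(D,p)$ with $D$ a design and $p\in P_D$, ordered coordinatewise. A \emph{$D$-name} is a $P_D$-name of rank less than $\lh(D)$. A formula is \emph{basic} if it has the form
$$\exists\bar x_1\neg\,\exists\bar x_2\neg\cdots\exists\bar x_k\neg\,\psi,$$
where $0\le k\le n$ and $\psi$ is $\Delta_0$. Every $\Sigma_n$ formula is logically equivalent to a basic one.

\begin{mydef}
Let $q=(D,p)\in\mathbb{P}$, and let $\psi$ be basic, with $D$-names as parameters.
\begin{enumerate}
\item If $\psi$ is $\Delta_0$, then $q$ \emph{forces} $\psi$ iff $p\Vdash_{P_D}\psi$.
\item $q$ forces $\neg\psi$ iff no $q'\le q$ forces $\psi$.
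\item If $\psi$ is $\exists\bar x\neg\psi'(\bar x)$, then $q$ forces $\psi$ iff $q$ forces $\neg\psi'(\bar\sigma)$ for some $D$-names $\bar\sigma$ which $p$ forces, in $P_D$, to lie in the derived model.
\end{enumerate}
We say that $q$ \emph{decides} $\psi$ if it forces $\psi$ or $\neg\psi$.
\end{mydef}

Clauses (1) and (2) agree on $\Delta_0$ formulas. Forcing persists to stronger conditions, and the conditions deciding $\psi$ are dense below $q$. Since $k\le n$, the relation is defined in $W$ by one formula, which depends only on $n$ and has parameters $a$ and $\theta$.

Call a directed set $K\subseteq\mathbb{P}$ \emph{$n$-generic} if for each design $D$ occurring in $K$,
\begin{itemize}
\item the second coordinates of members of $K$, restricted to $\lh(D)$, generate a $P_D$-generic filter over $W$, and
\item each basic formula with $D$-names as parameters is decided by a member of $K$.
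\end{itemize}
Let $M(K)$ consist of those values of $D$-names which lie in the derived model of this filter, as $D$ ranges over the designs occurring in $K$. It is transitive.

\begin{mypro}\label{truth}
Let $K$ be $n$-generic.
\begin{enumerate}
\item A basic formula, or the negation of one, holds in $M(K)$ iff some member of $K$ forces it.
\item $M(K)$ satisfies every $\Sigma_n$ theorem of $\ZFC+\tau$.
\end{enumerate}
\end{mypro}

\begin{proof}
(1) We use induction on the formula. The $\Delta_0$ case is the forcing theorem for the posets $P_D$. The negation step holds because $K$ is directed and decides the formula. The existential step follows from clause (3) and the definition of $M(K)$.

(2) Let $\psi$ be a basic theorem of $\ZFC+\tau$. By (1), it suffices to show that no condition $q=(D,p)$ forces $\neg\psi$.

First force over $W$ with the class of designs, below $D$. By Proposition~\ref{designs}(2) and the definable well-ordering of $W$, any definable set-indexed family of dense open classes has dense intersection. So this forcing adds no sets, and $W$ satisfies ZFC with the generic as a predicate. The union of the generic is a design $\mathbf{D}$ of length $\mathrm{Ord}$.

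Next force with $\bigcup_\xi P_{\mathbf{D}\res\xi}$, below $p$. For every $\xi$, this class is the product of a set of size at most $\mu_\xi$ and a ${\le}\mu_\xi$-closed class. By Easton's argument \cite{easton}, the extension satisfies ZFC with the generic as a predicate.

Together the two generics give a filter $K^*\ni q$ which meets every definable dense subclass of $\mathbb{P}$, and so is $n$-generic. We have $M(K^*)=\bigcup_\xi M_\xi=L[a,A]$, where $A$ is a class of ordinals coding the functions $c_{\xi,e}$ and $g_\xi$. This is a model of ZFC. It has the same subsets of $\theta$ as $W$, so it satisfies $\tau$. Hence it satisfies $\psi$, and by (1), $q$ does not force $\neg\psi$.
\end{proof}

The next proposition lets us make all these decisions while fixing the design in advance, up to a flip.

\begin{mypro}\label{settle}
For every design $D$ there is $F\le D$ with the following property. Whenever $D'$ is a flip of $D$, $p\in P_{D'}$, and $\psi$ is basic with $D'$-names as parameters, there is $(F',p')\le(D',p)$ which decides $\psi$ and in which $F'$ is a flip of $F$. Every design below $F$ has the same property.
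\end{mypro}

\begin{proof}
Enumerate the set of triples $(u,p,\psi)$, where $u$ is a flip of length $\lh(D)$, $p\in P_{uD}$, and $\psi$ is basic with $uD$-names as parameters. We build a descending chain from $D^0=D$, taking unions at limits. If $(u,p,\psi)$ is the $\gamma$th triple, choose $(D^*,p')\le(uD^\gamma,p)$ deciding $\psi$, and put $D^{\gamma+1}=uD^*$. Let $F$ be the union of the chain, or any design below the union. By Proposition~\ref{designs}, $F\le D$ and $uF\le uD^{\gamma+1}=D^*$. So $(uF,p')$ is as required.
\end{proof}

Let $F(D)$ be the least such $F$ in the canonical well-ordering of $W$.

\section{Construction of $M$}

Choose $m$ so large that every $\delta>\theta$ with $L_\delta[a]\prec_{\Sigma_m}W$ is a limit cardinal for which $L_\delta[a]$ equals $V_\delta$ and is closed under $\xi\mapsto\mu_\xi$ and $D\mapsto F(D)$. We can take $m$ to depend only on $n$. Let $\langle\lambda_\alpha:\alpha<\omega_2\rangle$ enumerate the first $\omega_2$ such $\delta$, and let $\lambda$ be their supremum. The sequence is continuous, and $L_\lambda[a]\prec_{\Sigma_m}W$.

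\begin{mynot}
For $\alpha<\omega_2$, put
\begin{align*}
\xi_i&=\lambda_\alpha+i\quad(i\in S_\alpha),& \eta_\alpha&=\lambda_\alpha+\theta,\qquad\delta_\alpha=\eta_\alpha+1,\\
J_t&=\{(\xi_i,t(i)):i\in I_\alpha\}\quad(t\in2^{I_\alpha}),& \J(x)&=\{J_t:t\in x\}\quad(x\in E_\alpha).
\end{align*}
We call $[\lambda_\alpha,\delta_\alpha)$ the \emph{$\alpha$th block}.
\end{mynot}

We put the structure described in \S2 in the blocks, and use Proposition~\ref{settle} to fill the gaps between them.

\begin{mydef}
By recursion on $\beta<\omega_2$, we define a set $\A_\beta$ of designs of length $\delta_\beta$ and a design $F_\beta$ of length $\lambda_{\beta+1}$. A design $D$ of length $\delta_\beta$ is in $\A_\beta$ if:
\begin{enumerate}
\item[(A1)] $D(\xi_i)=\{\{(\xi_i,0)\},\{(\xi_i,1)\}\}$ for $i\in I_\beta$. The labels below $\lambda_0$, and those in the blocks at ordinals other than the $\xi_i$ and $\eta_\alpha$, are trivial.
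\item[(A2)] There is $x(D)\in E_\beta$ such that $D(\eta_\alpha)=\J(x(D)|\alpha+h_{\alpha\beta})$ for all $\alpha\le\beta$.
\item[(A3)] For all $\alpha<\beta$, $D\res\lambda_{\alpha+1}$ is a flip of $F_\alpha$.
\end{enumerate}
Choose $D_\beta\in\A_\beta$, and let $F_\beta$ be $F(D_\beta)$, padded with trivial labels to length $\lambda_{\beta+1}$.
\end{mydef}

Part (1) of the next proposition shows that the recursion can be continued.

\begin{mypro}\label{adm}
Let $\beta<\omega_2$.
\begin{enumerate}
\item $\A_\beta$ is nonempty, and is a single orbit under flips.
\item For $\alpha<\beta$, every member of $\A_\alpha$ and every flip of $F_\alpha$ has an end-extension in $\A_\beta$.
\item For $\alpha<\beta$ and $D\in\A_\beta$, we have $D\le D\res\lambda_{\alpha+1}\le D\res\delta_\alpha\in\A_\alpha$.
\end{enumerate}
\end{mypro}

\begin{proof}
We use induction on $\beta$. The set $\A_\beta$ is closed under flips, since a flip $u$ adds the function $i\mapsto u(\xi_i)$ to $x(D)$. By the cocycle identity, if $D\in\A_\beta$ and $\alpha<\beta$, then $D\res\delta_\alpha\in\A_\alpha$ and
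\begin{equation}\label{twist}
x(D\res\delta_\alpha)=x(D)|\alpha+h_{\alpha\beta}.
\end{equation}

To build a member of $\A_\beta$, fix $x\in E_\beta$ and proceed through the blocks $\gamma\le\beta$, writing the labels dictated by (A1) and by (A2) for $x$. The design obtained at the end of block $\gamma$ is in $\A_\gamma$. If $\gamma<\beta$, it is a flip of $D_\gamma$ by the inductive hypothesis, so we can extend it to a flip of $F_\gamma$ and go on. At limits we take unions. For (2), we run the same construction from the given design $D'$, choosing $x$ with $x|\alpha+h_{\alpha\beta}=x(D'\res\delta_\alpha)$. This is possible because $E_\beta\to E_\alpha$ is onto.

Now let $D,D'\in\A_\beta$, and let $t\in2^{I_\beta}$ satisfy $x(D')=x(D)+t$. Call a flip $v$ of length $\varepsilon\le\delta_\beta$ \emph{good} if it takes $D\res\varepsilon$ to $D'\res\varepsilon$ and $v(\xi_i)=t(i)$ whenever $\xi_i<\varepsilon$. We claim that every good flip of length $0$, $\delta_\alpha$ or $\lambda_{\alpha+1}$, where $\alpha<\beta$, extends to a good flip of length $\delta_\beta$. Below $\lambda_0$ we use zeros. Across a block we use $t(i)$ at $\xi_i$ and zero elsewhere, which works by (A1) and (A2). Across a gap $[\delta_\gamma,\lambda_{\gamma+1})$ we use Proposition~\ref{designs}(3), which applies by (A3) and $F_\gamma\le D_\gamma$. At limits we take unions. This proves the claim, and the case of length $0$ completes (1).

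For (3), we have $D\res\lambda_{\alpha+1}\le D\res\delta_\alpha$ by (A3). Suppose $v$ has length $\lambda_{\alpha+1}$ and fixes $D\res\lambda_{\alpha+1}$. Then $v$ fixes the label at $\eta_\alpha$, so $\langle v(\xi_i):i\in I_\alpha\rangle\in\Gamma_\alpha$. By Proposition~\ref{cocycle}(1), this function extends to some $t\in\Gamma_\beta$. Apply the claim with this $t$ and $D'=D$.
\end{proof}

\begin{mynot}
Let $Q=\{(D,p)\in\mathbb{P}:D\in\bigcup_{\beta<\omega_2}\A_\beta\}$. This is a set in $W$. Let $K$ be $Q$-generic over $W$, and let $\mathbf{D}$ be the union of its designs, which has length $\lambda$.
\end{mynot}

For $D\in\A_\alpha$, the part of $Q$ below $(D,\emptyset)$ is a product $P_D\times Q_D$. Here $Q_D$ consists of the conditions $(D',p)\in Q$ such that $D'\le D$ and $p$ is trivial below $\delta_\alpha$. So $K$ induces a $P_{\mathbf{D}\res\xi}$-generic $K_\xi$ for every $\xi<\lambda$, and \S3 applies. We define
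$$M=\bigcup_{\xi<\lambda}V_\lambda^{M_\xi}.$$
Every member of $M$ has a name of rank less than $\lambda$, so $M=M(K)$.

\begin{mypro}\label{sigman}
$M$ satisfies every $\Sigma_n$ theorem of $\ZFC+\tau$.
\end{mypro}

\begin{proof}
By Proposition~\ref{truth}, it suffices to show that $K$ is $n$-generic. Let $(D,p)\in Q$ with $D\in\A_\beta$, and let $\psi$ be basic with $D$-names as parameters. Since $D$ is a flip of $D_\beta$, Proposition~\ref{settle} gives $(F',p')\le(D,p)$ deciding $\psi$, with $F'$ a flip of $F_\beta$. By Proposition~\ref{adm}, there is $D'\in\A_{\beta+1}$ with $D'\le F'$. Then $(D',p')\in Q$ extends $(D,p)$ and decides $\psi$. By density, some member of $K$ decides $\psi$.
\end{proof}

\begin{mypro}\label{rank}
Let $N=L(M)$, computed in $W[K]$. Then $M=V_\lambda^N$. In particular, $M\models\ZC+\mathrm{Foundation}+\mathrm{Ranks}$.
\end{mypro}

\begin{proof}
We show that if $U\in N$ and $U\subseteq b\in M$, then $U\in M$. The set $U$ is definable in $N$ from $M$, ordinals, and finitely many members of $M$. Choose $\delta=\delta_\alpha$ so that these members and $b$ are in $M_\delta$, and let $D=\mathbf{D}\res\delta$. The $Q_D$-generic $K'$ induced by $K$ is generic over $W[K_\delta]$, and hence over $M_\delta$. The set $M$ can be computed in $M_\delta[K']$. Let $\dot M\in M_\delta$ be its natural $Q_D$-name.

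Consider the following maps, all in $W$.
\begin{enumerate}
\item[(a)] A flip vanishing below $\delta$ acts on $Q_D$, by flipping designs and renaming the Cohen coordinates and the variables accordingly. It only reindexes the functions $c_{\xi,e}$ and $g_\xi$.
\item[(b)] Let $w$ assign a value in $\mathbb{F}_2$ to each variable $Y_{\eta,e,\zeta}$ with $\eta<\lambda$, and vanish when $\eta<\delta$. Add $w$ to the Cohen conditions, and substitute $Y+w(Y)$ for each variable $Y$ in every polynomial. This automorphism of $Q_D$ changes $c$ by $w$ and leaves each $g_\xi$ unchanged.
\item[(c)] Fix $(D',\emptyset)\in Q_D$ and elements $t_\xi\in T_\xi$ for $\delta\le\xi<\lh(D')$. Add $t_\xi$ to the $T_\xi$-coordinate of each condition, on their common domain. This is an automorphism of the part of $Q_D$ below $(D',\emptyset)$. It changes $g_\xi$ by the evaluation of $t_\xi$ at $c$.
\end{enumerate}
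None of these changes any $M_\xi$, so all of them preserve the value of $\dot M$.

Take two conditions of $Q_D$. By Proposition~\ref{adm}(2) and (3), we may extend them so that their designs lie in the same $\A_\beta$. By Propositions~\ref{adm}(1) and~\ref{designs}(3), a map of type (a) takes the first design to the second. A map of type (b) then makes the Cohen parts compatible, and a map of type (c) makes the remaining parts compatible. Hence no two conditions force opposite answers to a statement about $L(\dot M)$ with parameters $\dot M$ and members of $M_\delta$. So $U$ is definable in $M_\delta$ from the forcing relation, and $U\in M$.

By Proposition~\ref{sigman} and our assumption on $n$, the members of $M$ of rank less than $\gamma$ form a member of $M$, for each $\gamma<\lambda$. Induction on $\gamma$ now gives $V_\gamma^N\subseteq M$. Thus $M=V_\lambda^N$. It satisfies Choice by Proposition~\ref{sigman}, and the other axioms because $N\models\mathrm{ZF}$ and $\lambda>\omega$ is a limit ordinal.
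\end{proof}

\section{Failure of $\varphi_n$}

Let $z=(a,\theta,\langle S_\alpha:\alpha<\omega_2\rangle)$, where $\omega_2$ is still that of $W$. The class $L[a]$ of $M$ is $L_\lambda[a]=V_\lambda^W$. So the $\nu_\xi$ and $\mu_\xi$ for $\xi<\lambda$ are uniformly definable in $M$ from $z$. So are the $\lambda_\alpha$, which enumerate the $\delta>\theta$ with $L_\delta[a]\prec_{\Sigma_m}L_\lambda[a]$, and hence so are the $\xi_i$ and $\eta_\alpha$.

For $y\subseteq\nu_\xi$ in $M$, the subsets of $\mu_\xi$ in $W[y]$ are those in $L_\lambda[a,y]$, since $\lambda$ is a cardinal of $W[y]$. Together with Proposition~\ref{closure}, this shows that ``$y$ is marked at $\xi$'' is definable in $M$ from $z$. For such $y$, let
$$[y]_\xi=\{y'\in\mathcal{P}(\nu_\xi)^M:W[y']=W[y]\}$$
be its \emph{degree at $\xi$}, and order the degrees by inclusion of the models. Whether $y$ is marked at $\xi$ depends only on its degree.

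\begin{mydef}
Let $\chi(\alpha,s,z)$ be the formula which in $M$ says that $s$ is a function on $I_\alpha$ such that:
\begin{enumerate}
\item for each $i$, $s(i)$ is minimal among the degrees at $\xi_i$ of sets marked at $\xi_i$, and
\item for some sequence of sets $y_i\in s(i)$, the join $\{(i,\zeta):i\in I_\alpha,\ \zeta\in y_i\}$ is marked at $\eta_\alpha$.
\end{enumerate}
Let $\varphi_n=\varphi_\chi$. This sentence depends only on $m$, and so only on $n$.
\end{mydef}

Put $x_\alpha=x(\mathbf{D}\res\delta_\alpha)$. For $t\in2^{I_\alpha}\cap W$, define $s_t\in M$ by $s_t(i)=[c_{\xi_i,t(i)}]_{\xi_i}$.

\begin{mypro}\label{final}\phantom{x}
\begin{enumerate}
\item In $M$, $X_\alpha=\{s_t:t\in x_\alpha\}$ for all $\alpha<\omega_2$.
\item $M\models\neg\varphi_n$.
\end{enumerate}
\end{mypro}

\begin{proof}
(1) The label at $\xi_i$ is finite. By Proposition~\ref{mark}, a set $y$ is marked at $\xi_i$ iff $W[y]$ contains $c_{\xi_i,0}$ or $c_{\xi_i,1}$. These two functions are mutually generic, so their degrees are distinct and are exactly the minimal marked ones. By Proposition~\ref{closure}, the functions in $M$ satisfying clause (1) of $\chi$ are therefore exactly the $s_t$ with $t\in W$.

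Let $\langle y_i:i\in I_\alpha\rangle\in M$ satisfy $y_i\in s_t(i)$, and let $y$ be its join. Each $y_i$ has some position in the canonical well-ordering of $L[a,c_{\xi_i,t(i)}]$, and each $c_{\xi_i,t(i)}$ has some position in that of $L[a,y_i]$. Both sequences of positions lie in some $M_\xi$, so they are in $W$ by Proposition~\ref{closure}. Hence $W[y]=W[c_{J_t}]$.

The label at $\eta_\alpha$ is $\J(x_\alpha)$. By Proposition~\ref{mark}, $y$ is marked at $\eta_\alpha$ iff $c_{J_{t'}}\in W[c_{J_t}]$ for some $t'\in x_\alpha$. By mutual genericity, $c_{J_{t'}}\in W[c_{J_t}]$ only when $t'=t$. So $s_t\in X_\alpha$ iff $t\in x_\alpha$.

(2) By (1), the hypotheses of $\varphi_\chi$ hold in $M$ for $z$ and $\langle I_\alpha:\alpha<\omega_2\rangle$. Suppose $\langle k_\alpha:\alpha<\omega_2\rangle\in M$ is as in its conclusion. By Proposition~\ref{closure}, this sequence is in $W$. For $\alpha\le\beta$, there are $t\in x_\alpha$ and $t'\in x_\beta$ with
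$$\Delta(k_\alpha,k_\beta)=\Delta(s_t,s_{t'})=\Delta(t,t').$$
Thus $k_\alpha+k_\beta\res I_\alpha=t+t'\res I_\alpha$, and this function lies in the coset $x_\alpha+x_\beta|\alpha$. By \eqref{twist}, that coset is $h_{\alpha\beta}$. So the cosets $k_\alpha+\Gamma_\alpha$ trivialize $h$ in $W$, contradicting Proposition~\ref{cocycle}(2).
\end{proof}

Propositions~\ref{sigman}, \ref{rank} and~\ref{final} prove Theorem~\ref{models}. Taking $\tau$ to be a tautology and applying Proposition~\ref{provable}, we obtain Theorem~\ref{main}.

For Theorem~\ref{coll}, let $\psi$ be the theorem of ZFC saying that every set belongs to some $V_\gamma\prec_{\Sigma_k}V$, and choose $n$ so that $\psi$ is $\Sigma_n$. Our proof that $M=V_\lambda^N$ and that $M$ satisfies Choice, $\psi$ and $\neg\varphi_n$ uses only finitely many axioms in $W$. By reflection, we can take $W$ to be a countable transitive model of them. Then $M$ is transitive. It satisfies ZC, Foundation and Ranks, and $\psi$ gives $\Sigma_k$-Collection. This proves Theorem~\ref{coll}.

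The ordinals of our models have a definable cofinal sequence of length $\omega_2$, and the argument depends on this. We do not know whether Global Choice is conservative over $\ZC+\mathrm{Ranks}+{}$``every set has rank less than $\omega\cdot2$.''

\begin{thebibliography}{99}

\bibitem{bergfalk} J.~Bergfalk. The first omega alephs: from simplices to trees of trees to higher walks. arXiv:2008.03386.

\bibitem{blass} A.~Blass. Cohomology detects failures of the axiom of choice. \emph{Trans. Amer. Math. Soc.} 279 (1983), 257--269.

\bibitem{easton} W.~B. Easton. Powers of regular cardinals. \emph{Ann. Math. Logic} 1 (1970), 139--178.

\bibitem{felgner} U.~Felgner. Comparison of the axioms of local and universal choice. \emph{Fund. Math.} 71 (1971), 43--62.

\bibitem{friedman} S.~D. Friedman. \emph{Fine Structure and Class Forcing}. De Gruyter, 2000.

\bibitem{gaifman} H.~Gaifman. Global and local choice functions. \emph{Israel J. Math.} 22 (1975), 257--265.

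\bibitem{glazer} E.~Glazer. Global choice is not conservative over local choice for Zermelo set theory. arXiv:2312.11902.

\bibitem{loose} E.~Glazer and T.~Meadows. Loose inductive set theories. arXiv:2610.41862.

\bibitem{groszek} M.~Groszek and R.~Laver. Finite groups of OD-conjugates. \emph{Period. Math. Hungar.} 18 (1987), 87--97.

\bibitem{hamkins} J.~D. Hamkins. Gap forcing. \emph{Israel J. Math.} 125 (2001), 237--252.

\bibitem{jech} T.~Jech. \emph{Set Theory}, third edition. Springer, 2003.

\bibitem{kanovei} V.~Kanovei and V.~Lyubetsky. Indiscernible pairs of countable sets of reals at a given projective level. arXiv:1912.12962.

\bibitem{rings} B.~Mitchell. Rings with several objects. \emph{Adv. Math.} 8 (1972), 1--161.

\bibitem{directed} B.~Mitchell. The cohomological dimension of a directed set. \emph{Canad. J. Math.} 25 (1973), 233--238.

\bibitem{wmitchell} W.~J. Mitchell. Aronszajn trees and the independence of the transfer property. \emph{Ann. Math. Logic} 5 (1972), 21--46.

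\bibitem{reitz} J.~Reitz. Cohen forcing and inner models. arXiv:1809.10092.

\end{thebibliography}

\end{document}
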